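# Existence of the Stochastic Synchronization Transition in Permutive and Expansive Cellular Automata

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

How much coupling does it take to make two copies of a chaotic extended system agree? Morelli and Zanette (1998) studied this question for cellular automata (CA) by running two replicas of one rule and equalizing each site with probability $p$ at every step. In simulations of complex rules, the replicas synchronize only above a positive critical value $p_c$ (Grassberger, 1999; Bagnoli and Rechtman, 1999). López-Ruiz and Sánchez (2010) detect this transition through the statistical complexity of the difference automaton, and they use the same coupling to drive a single automaton toward symmetric patterns. The evidence for these transitions is numerical.

Synchronization at large $p$ is easy to prove. The hard part is $p_c>0$, because differences can cancel, and for a nonlinear rule they have no autonomous dynamics. The closest rigorous result we know is that of Bramson and Neuhauser (1994), who proved survival under small random perturbations for a class of binary nearest-neighbor rules on the line. It applies to the difference automaton of rule 90, and we do not claim $p_c>0$ as new for elementary additive rules. Bérard (2022) adapted their argument to coupled copies of the noisy rule 90.

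Section 2 states the main theorem: $0<p_c<1$ for two large classes of rules, linear or not, with any alphabet and any range. The first consists of rules that are permutive at the corners of their neighborhood, in any dimension. The second contains every positively expansive CA on the line, and also reversible examples.

Section 3 shows that the number of differences in the past of any difference grows faster than linearly with the depth. It then reduces the theorem to an estimate on one space-time block, by a comparison with directed percolation like that of Bramson and Neuhauser. Sections 4 and 5 prove this estimate for the two classes.

In Section 6 we determine exactly which additive rules modulo an integer have $p_c>0$. We also derive consequences for statistical complexity and for the symmetry transition.

## 2. The Unsynchronized Phase of Coupled Cellular Automata

A configuration assigns one of $q\ge2$ symbols to each site of $\mathbb Z^d$. A rule with finite neighborhood $\mathcal N$ acts by
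$$\Phi[\sigma]_i=\phi(\sigma_{i-n}:n\in\mathcal N).$$
We use the maximum norm and fix an integer $r\ge1$ with $|n|\le r$ on $\mathcal N$. The box $B(x,\ell)$ is the set of sites within distance $\ell$ of $x\in\mathbb R^d$.

Each space-time point $(i,t)$ is independently *marked* with probability $p$. At a marked point, the operator $\Gamma_p$ copies $\sigma^1_i$ onto $\sigma^2_i$ with probability $\kappa$, and copies in the opposite direction otherwise. This direction is the *type* of the mark. The replicas evolve by
$$(\sigma^1,\sigma^2)(t+1)=(\Phi\circ\Gamma_p)\,(\sigma^1,\sigma^2)(t).$$
Morelli and Zanette take $\kappa=1/2$, and Bagnoli and Rechtman take $\kappa=1$. Our estimates are uniform in $\kappa$.

A point is *active* if the replicas differ there, and a box is active at time $t$ if one of its sites is. The active points form the difference automaton (DA). Let $\rho(t)$ be their density at time $t$ when all initial symbols are independent and uniform. We observe the system just before $\Gamma_p$ acts. Observing just after would multiply $\rho$ by $1-p$.

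Every active point has an active, unmarked parent. Hence $\rho(t+1)\le(1-p)|\mathcal N|\rho(t)$, and the replicas synchronize for $p>1-1/|\mathcal N|$. Define
$$p_c=\inf\{p>0:\ \liminf_{t\to\infty}\rho(t)=0\}.$$

We consider two classes of rules.

**(P)** A *permutive corner* is a vertex $n$ of the convex hull of $\mathcal N$ such that $\phi$ is bijective in the variable $\sigma_{i-n}$ whenever the other variables are fixed. A rule is in class P if $|\mathcal N|\ge2$ and its permutive corners have the same affine span as $\mathcal N$. On the line these are the bipermutive rules, such as $\sigma_{i-r}+\sigma_{i+r}+g(\sigma_{i-r+1},\dots,\sigma_{i+r-1})$ modulo $q$, with $g$ arbitrary.

**(X)** A rule on the line is in class X if, for some $w_0$, it is both

- *expansive*: two distinct orbits indexed by $t\in\mathbb Z$ differ at some point with $|i|\le w_0$; and
- *pre-expansive* (Gajardo et al., 2016): the forward orbits of two configurations that differ on a finite nonempty set differ at some point with $|i|\le w_0$.

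A positively expansive rule separates all distinct forward orbits in such a window, so it belongs to class X. The shift, which is expansive but has $p_c=0$, shows that expansivity alone is not enough.

**Theorem 1.** *Let $\Phi$ be in class P or X. There are $p_0,c>0$ such that*
$$\rho(t)\ge c\,p^d\qquad\text{for all }t\ge0\text{ and }0<p<p_0.$$
*Hence $0<p_c<1$. Moreover, for any fixed pair of initial configurations that differ on a finite nonempty set, the probability that the replicas never become equal tends to $1$ as $p\to0$.*

Below, $C$ denotes constants that depend only on the rule.

## 3. Activity of the Difference Automaton and Directed Percolation

We shall see that both classes have the following spreading property.

**(S)** For every $w$ there is $T_w$ such that, if two configurations differ on a nonempty set of diameter at most $w$, their images under $\Phi^t$ differ on a set of diameter greater than $w$ for all $t\ge T_w$.

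In particular, $\Phi$ never erases a finite difference. It is therefore surjective (Myhill, 1963) and preserves the uniform product measure (Hedlund, 1969; Maruoka and Kimura, 1976).

### 3.1 Superlinear Activity in a Backward Cone

For a space-time point $z$, put
$$\Delta_\ell(z)=z+\{(i,-s):0\le s<\ell,\ |i|\le2rs\}.$$
Let $m(\ell)$ be the least number of active points in $\Delta_\ell(z)$, over all pairs of *uncoupled* orbits for which $z$ is active. Clearly $m$ is nondecreasing, and following ancestors gives $m(\ell)\ge\ell$.

The cone contains the parents of all its points above the bottom row. So the bound $m(\ell)$ also holds in the coupled system, whenever $z$ is active and no active point of the cone is marked.

**Lemma 1.** *Property (S) implies $m(\ell)/\ell\to\infty$.*

*Proof.* Fix $\ell$, and consider a cone of depth $k\ell$ with an active apex at the origin. Call $j\in\{0,\dots,k-1\}$ *narrow* if the active sites of the cone at time $-j\ell$ have diameter at most $4r\ell$. If $j$ is not narrow, two of these sites have disjoint cones of depth $\ell$. The slab of depths $j\ell\le s<(j+1)\ell$ then holds at least $2m(\ell)$ active points.

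Suppose $j$ is narrow. The apex has an active ancestor in that row with $|i|\le rj\ell$, so all the active sites of the row satisfy $|i|\le r(j+4)\ell$. Make the two configurations equal outside the cone at time $-j\ell$. This produces a finite difference and does not alter the later evolution inside the cone.

After $a\ell$ steps this difference lies in $|i|\le r(j+4+a)\ell$, which is inside the cone if $3a+4\le j$. By (S), the index $j-a$ is not narrow whenever
$$T_{4r\ell}\le a\le (j-4)/3.$$
Going down from the largest narrow index, we find that there are $O(\log k)$ narrow indices, with a constant depending on $\ell$. Thus
$$m(k\ell)\ge2\,(k-O(\log k))\,m(\ell).$$

Let $\mu=\liminf_N m(N)/N\ge1$. Letting $k\to\infty$ gives $\mu\ge2m(\ell)/\ell$ for every $\ell$. Hence $\mu\ge2\mu$, and $\mu=\infty$. ∎

The lemma lets us work on the time scale $\varepsilon/p$. On this scale a single front is unlikely to meet a mark, while a backward cone has many more than $1/p$ active points.

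### 3.2 Comparison with Directed Percolation

Let $e_1$ be the first unit vector. The block estimate we need is the following.

**(B)** There are $v\in\mathbb R^d$ and $b\in(0,1]$ with this property. Given $\eta>0$, one can choose $\varepsilon\in(0,\eta)$ so that, for all small $p$ and $L=\lfloor\varepsilon/p\rfloor$,
$$\mathbb P\big(B(x,bL)\text{ active at time }0,\ B(x+Lv\pm bLe_1,bL)\text{ inactive at time }L\big)\le\eta$$
for either sign, every $x\in\mathbb R^d$, and every state at time $-L$.

**Lemma 2.** *Properties (S) and (B) imply the conclusions of Theorem 1.*

*Proof.* For $j\ge1$ and $k+j$ even, let $S_{k,j}$ be the box $B(jLv+kbLe_1,bL)$ at time $jL$. Declare $(k,j)$ *closed* if $S_{k,j}$ is active but one of $S_{k\pm1,j+1}$ is not. Declare $(k,1)$ closed also when $S_{k,1}$ is inactive.

To bound the last event, write $S=S_{k,1}$. Only the marks in its backward light cone matter, and this cone has at most $CL|S|$ points. Discard the other marks. The map $\Phi\times\Phi$ preserves the uniform measure, and each mark multiplies the maximal density relative to that measure by at most $q$. Therefore
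$$\mathbb P(S\text{ inactive})\le q^{-|S|}(1+qp)^{CL|S|}\le e^{-|S|(\log q-Cq\varepsilon)}.$$
For small $\eta$ this tends to zero as $p\to0$.

Given the state at time $(j-1)L$, the status of $(k,j)$ depends only on marks at times in $[(j-1)L,(j+1)L)$ and within distance $CL$ of its box. So vertices of one level are conditionally independent when their indices $k$ are at least some constant $M$ apart. On level 1 they are independent, because the initial law is a product.

From a finite set $Z$ of vertices, keep the largest class with fixed $j\bmod2$ and $k\bmod M$. Conditioning level by level gives
$$\mathbb P(\text{all vertices of }Z\text{ are closed})\le(3\eta)^{|Z|/(2M)}.$$
This bound is the only input to the contour argument for oriented percolation (Durrett, 1984, Section 10). That argument shows that a given vertex starts an infinite open path with probability tending to $1$ as $\eta\to0$. Applied backward, with the levels $j\le0$ declared open, it shows that a given vertex is joined to level 1 by an open path with probability tending to $1$, uniformly in the vertex.

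All boxes along a path of the latter kind are active. Fixing $\eta$ small, every $S_{k,j}$ is thus active with probability at least $1/2$. For $(j-1)L\le t<jL$, an active point of $S_{k,j}$ has an active ancestor at time $t$ in a fixed box of at most $CL^d$ sites. Translation invariance gives $\rho(t)\ge1/(2CL^d)\ge cp^d$.

A finite difference can vanish only at a step when all its sites are marked. So it survives to time $L$ with probability at least $1-pL\ge1-\eta$. For small $p$ it then lies in $B(0,(r+1)L)$, which is covered by $C$ boxes of radius $bL$. Apply the forward contour bound to a translate of the construction at each of these boxes, omitting the extra convention on level 1. Letting $\eta\to0$ proves the last assertion. ∎

## 4. Synchronization Transition in Corner-Permutive Automata

Let $\Phi$ be in class P. Translating $\mathcal N$ only changes the frame of reference, so assume $0\in\mathcal N$. The cosets of the group generated by $\mathcal N$ evolve independently. Restricting to one coset, we may assume that there are $d+1$ affinely independent permutive corners $n_0,\dots,n_d$, with $d\ge1$.

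For a permutive corner $n$, choose a linear form $\theta$ that is injective on $\mathbb Z^d$ and is maximized on $\mathcal N$ at $n$. The *tip* of a finite nonempty set is its site of largest $\theta$. If two configurations differ on a finite set with tip $i$, their images differ on a set with tip $i+n$. Indeed, $i$ is the only differing parent of $i+n$, and sites of larger $\theta$ have none. The tips associated with two different corners separate linearly, which proves (S).

**Lemma 3.** *Let $a=3r+1$ and $p\le1/2$. Let $n$ be a permutive corner, $x\in\mathbb Z^d$, and $\ell,T\ge1$ integers. For every state at time $-\ell$, the event*
$$E=\{B(x,\ell)\text{ active at time }0,\ B(x+Tn,a\ell)\text{ inactive at time }T\}$$
*satisfies*
$$\mathbb P(E)^2\le3p(T+\ell)+(1-p)^{m(\ell)}.$$

*Proof.* Put $\Lambda=B(x,(2r+1)\ell)\times\{-\ell<t\le0\}$. Run the pair of replicas a second time from the same state, keeping the marks outside $\Lambda$ and resampling those inside. By conditional independence and the Cauchy–Schwarz inequality, $\mathbb P(E)^2$ is at most the probability that $E$ occurs in both runs.

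Let $K_t$ be the finite set of sites where the runs disagree at time $t$. Call a disagreement *pure* if it concerns exactly one of the two replicas. A site of pure disagreement is active in at least one run.

Say that an *accident* occurs at time $t$ if

- the tip of $K_t$ is marked in either run, or
- among the sites outside $K_t$ where the coupling creates a disagreement, the one of largest $\theta$ is marked in both runs.

Given the past, the first event has probability at most $2p$. Outside $K_t$, the coupling creates a disagreement exactly at the active points of $\Lambda$ where the two marks differ in presence or type. Given that they differ, both are present with probability
$$\frac{\kappa(1-\kappa)p}{1-p+\kappa(1-\kappa)p}\le p.$$
So an accident occurs at some time in $(-\ell,T)$ with probability at most $3p(T+\ell-1)$.

Suppose there is no accident and some disagreement is created. From then on, the tip is pure. Each coupling step either leaves it alone or replaces it by a new pure tip in $\Lambda$, and each application of $\Phi$ moves it by $n$ and keeps it pure. At time $T$ the tip is therefore $i+(T-t)n$ for some $(i,t)\in\Lambda$. This site lies in $B(x+Tn,a\ell)$, so $E$ fails in at least one run.

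It remains to treat the case where no disagreement is created and $E$ occurs in the first run. If $\Lambda$ contains a marked active point of that run, the first such point must also be marked in the second run. This has probability at most $p$. Otherwise, the cone under an active point of $B(x,\ell)$ shows that $\Lambda$ contains at least $m(\ell)$ active points, all unmarked. Revealing the marks in time order, we bound the probability of this by $(1-p)^{m(\ell)}$. ∎

We now verify (B). Let $v$ be the barycenter of $n_0,\dots,n_d$. Choose $b\le1$ so that every vector within distance $2b$ of $v$ lies in the interior of their simplex. Put $\ell=\lfloor bL/(2a^{d+1})\rfloor$, and cover $B(x,bL)$ by $C$ boxes $B(x',\ell)$ centered at sites of $B(x,bL)$.

For large $L$, each $x'$ and either sign, there are positive integers $T_0,\dots,T_d$ with sum $L$ such that
$$\Big|x'+\sum_jT_jn_j-(x+Lv\pm bLe_1)\Big|\le C.$$
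Apply Lemma 3 to the successive legs $T_jn_j$, with starting radii $\ell,a\ell,\dots,a^d\ell$. The final box has radius at most $bL/2$ and lies inside the target. By a union bound, the probability in (B) is at most
$$C\big(6\varepsilon+e^{-p\,m(\ell)}\big)^{1/2}.$$
For fixed $\varepsilon$, Lemma 1 gives $p\,m(\ell)\to\infty$ as $p\to0$. This proves (B), and hence Theorem 1 for class P.

## 5. Synchronization Transition in Expansive Automata

In class X the speed of a front may depend on the background, and a large difference can retreat without meeting any mark. We show that a long retreat is improbable, because it offers very many places where one extra mark would reverse it.

### 5.1 Propagation of Fronts

We use a local form of expansivity, obtained by the usual compactness argument (compare Boyle and Lind, 1997).

**(E)** There is an integer $R\ge1$ with this property. Suppose that $z$ is active, that the evolution began at least $R$ steps earlier, and that no point within distance $R$ of $z$ is marked. Then within distance $R$ of $z$ there is an active point strictly to its left, and another strictly to its right.

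To see this, suppose that for every $k$ some uncoupled pair, started at time $-k$, is active at the origin and inactive on $[1,2w_0+1]\times[-k,k]$. A limit of these pairs contradicts expansivity. The same applies on the left, so some $k$ works on both sides. Take $R$ large enough to cover the backward light cones of the two rectangles down to time $-k$.

Now take an uncoupled pair whose initial difference is nonempty and contained in $[-w,w]$. By pre-expansivity, applied to translates of the pair, its rightmost active site is unbounded. Hence at some time $t\ge R$ this site exceeds all its earlier positions. By compactness, the first such time is bounded in terms of $w$. By (E), each such time is followed by another within $R$ steps.

The rightmost site advances by at most $r$ per step, so its position is at least $t/R-C_w$ at all times. The same holds on the left. This proves (S). With $b=1/(8R)$, it also gives:

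**(F)** There is $s_*$ such that a difference at a single site $i$ produces, after any $s\ge s_*$ uncoupled steps, a difference at some site $\ge i+4bs$ and at some site $\le i-4bs$.

### 5.2 Improbability of a Long Retreat

We prove (B) with this $b$ and $v=0$. The two signs are treated alike, so take the plus sign. Put $\nu=r+1$. Fix an integer $w\ge\max(R,s_*)$ and set
$$T_1=24\nu Rw,\qquad T_2=8\nu RT_1,\qquad W=5\nu T_2,\qquad A=bL/2.$$
Take $p$ so small that $A\ge100\nu W$. Define
$$h(i,t)=|i-x-bt|-b(L-t),\qquad V_t=\min\{h(i,t):(i,t)\text{ active}\},$$
with $\min\emptyset=\infty$, and let $U_t=\min(V_t,A)$. We call the line $i=x+bt$ the *axis*. From a parent to a child, $h$ changes by at most $\nu$, so
$$V_{t+1}\ge V_t-\nu.\tag{1}$$
The event to be bounded is $E=\{V_0\le0,\ V_L>2A\}$.

An *excursion* is a maximal interval of times in $[0,L+W]$ on which $V>2R$. A time $u$ is a *drop* if $U_u<U_t-\nu R$ for some earlier time $t$ of the same excursion. On $E$, inequality (1) gives $V>A$ throughout $[L,L+W]$. The last excursion is then $J=(t_0,L+W]$ for some $t_0\in[0,L)$.

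**(I) THE LAST EXCURSION HAS NO DROP.** Let $G$ be the event that, for every $t\in[-R,L]$, no point $(i,s)$ with
$$t\le s\le t+2R,\qquad|h(i,s)-V_t|\le(\nu+2)R$$
is marked. For each $t$ these are at most $C$ points, and they are determined by marks earlier than $t$. Hence $\mathbb P(G^c)\le C\varepsilon$.

Assume $E\cap G$. Call $t\in(t_0,L]$ a *record* if $V_t\le A$ and $V_t\le V_s$ for all $s\in[t-R,t]$. Suppose $t$ is a record, and let $z$ realize $V_t$. By (1), $V_t\le V_{t-R}\le V_t+\nu R$, so no point within distance $R$ of $z$ is marked.

Since $z$ is more than $2R$ from the axis, (E) gives an active point within $R$ time steps at which $h\le V_t-1+2bR<V_t$. This point must be later than $t$. The first time after $t$ at which $V<V_t$ precedes $L$, because $V>A$ on $[L,L+W]$, and it is again a record. So there is no last record, and hence there are no records at all.

If $t\in J$ and $u$ were the first later time in $J$ with $U_u<U_t-\nu R$, then (1) would give $u>t+R$, and $u$ would be a record. Thus $J$ has no drop.

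**(II) THE RETREAT PASSES MANY UNMARKED REGIONS.** Let $s_0$ be the last time in $[0,L]$ with $V\le A/2$, so that $s_0\ge t_0$. Put $k=\lfloor A/(20W)\rfloor$, and for $0\le j<k$ define
$$y_j=s_0+A/2+5jW,\qquad s_j=\min\{t\ge s_0:\ t+1+V_{t+1}>y_j\},\qquad h_j=y_j-s_j.$$
For $j=0$ this agrees with the definition of $s_0$. By construction,
$$s_j<L,\qquad A/2\le h_j\le3A/4,\qquad V_{s_j}\le h_j<V_{s_j+1}+1.$$
Since $J$ has no drop,
$$V_u>h_j-1-\nu R\qquad\text{for }s_j<u\le L+W.\tag{2}$$
In particular $h_{j+1}>h_j-1-\nu R$, and so $0\le s_{j+1}-s_j\le6W$.

At time $s_j$ there is an active point $z_j$ with $|h(z_j)-h_j|\le\nu+1$. Otherwise, the active sites with $h<h_j-\nu-1$ would form a finite nonempty set, at distance more than $2r$ from all other active sites. On $G$, the site realizing $V_{s_j}$ survives the coupling. Since $\Phi$ cannot erase a finite difference, we would get $V_{s_j+1}<h_j-1$, a contradiction. We take the leftmost choice of $z_j$.

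The sets
$$Q_j=\{(i,t):|t-s_j|\le W,\ |h(i,t)-h_j|\le W\}$$
are disjoint, because $t+h$ is within $2W$ of $y_j$ on $Q_j$. Each has at most $2(2W+1)^2$ points. There are at most $L(6W+1)^k$ possible sequences $(s_j)$, and each sequence determines the sets $Q_j$.

Let $G'$ be the event that, for every such sequence, at least half of the $Q_j$ contain no mark. For fixed $w$ and $\varepsilon$,
$$\mathbb P(G'^c)\le L\,(6W+1)^k\,2^k\,\big(2(2W+1)^2p\big)^{k/2}\longrightarrow0\quad\text{as }p\to0.$$

Fix a mark configuration $\omega\in E^*=E\cap G\cap G'$. On $\Delta_w(z_j)$ we have $|h-h_j|\le4\nu w$, so this cone lies in $Q_j$. When $Q_j$ has no mark, call the active points of the cone *pivots*. There are at least $k\,m(w)/2$ pivots.

**(III) MARKING A PIVOT CAUSES A DROP.** Let $z=(i,t)\in Q_j$ be a pivot. Form $\omega'$ by adding a mark of either type at $z$, and use primes for the resulting quantities.

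The new mark changes one replica at one site. Since $Q_j$ contains no other mark, up to time $t+T_2$ the other replica is unaffected and the change spreads as an uncoupled single-site difference. By (F), at time $t+T_2$ the altered replica has changed at a site displaced at least $4bT_2$ toward the axis. At that point $h\le h(z)-2bT_2$.

We have $2bT_1=6\nu w>4\nu w+1+\nu R$ and $t+T_1>s_j$. So (2) gives
$$V_u>h(z)-2bT_1\qquad\text{for }t+T_1\le u\le t+T_2.\tag{3}$$
The point just found is therefore inactive for $\omega$. Exactly one replica has changed there, so it is active for $\omega'$, and
$$V'_{t+T_2}\le h(z)-2bT_2=h(z)-2\nu T_1.$$

On the other hand, a point active for $\omega'$ is either active for $\omega$ or in the forward light cone of $z$. Together with (3), this gives
$$V'_{t+T_1}\ge h(z)-\nu T_1.$$

Put $\lambda=h(z)-\nu T_2$, which lies in $(2R,A)$. The light cone of $z$ does not reach $h<\lambda$ by time $t+T_2$, so
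$$\min(V'_u,\lambda)=\min(V_u,\lambda)\qquad\text{for }u\le t+T_2.\tag{4}$$
Hence $(t_0,t+T_2]$ is the initial part of an excursion of $\omega'$. The two bounds on $V'$ show that this part contains a drop.

**(IV) THE ADDED MARK CAN BE RECOVERED.** Let $\tau$ be the first drop of that excursion. We have $t<\tau\le t+T_2$, because $V'=V$ up to time $t$ and $J$ has no drop.

By (1), $V'_\tau\le V'_{t+T_2}+\nu T_2\le h(z)+\nu T_2$. Also $V'_\tau\ge\lambda-\nu R$, since otherwise (4) would make $\tau$ a drop of $J$. Consequently $V'_\tau\ge A/4$, and $z$ belongs to the set
$$\{(i',t'):|t'-\tau|\le T_2,\ |h(i',t')-V'_\tau|\le2\nu T_2\}.$$
This set lies in $Q_j$, so $z$ is the only mark of $\omega'$ in it.

Thus $z$ is determined by $\omega'$ and the choice of an excursion of $\omega'$ that reaches height $A/4$. By (1), each such excursion except the last has duration at least $(A/4-2R)/\nu$. There are therefore at most $C$ of them, with $C$ independent of $w$, $\varepsilon$ and $p$.

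**(V) COUNTING.** We finish with a double count of the kind standard in percolation. Let $E_z$ be the event that $E^*$ occurs and $z$ is a pivot. Let $E_z^+$ be the set of configurations obtained from $E_z$ by marking $z$. Then
$$\mathbb P(E_z^+)=\frac p{1-p}\,\mathbb P(E_z).$$
By (IV), no configuration lies in more than $C$ of the events $E_z^+$. By (II),
$$\tfrac12\,p\,k\,m(w)\,\mathbb P(E^*)\le\sum_z\mathbb P(E_z^+)\le C.$$
Since $k\ge L/(Cw)$, we conclude that
$$\mathbb P(E)\le C\varepsilon+\frac{Cw}{\varepsilon\,m(w)}+o(1)\qquad\text{as }p\to0,$$
uniformly in $x$ and in the initial state. Choose $\varepsilon$ small, and then choose $w$ large by Lemma 1. This proves (B) and completes the proof of Theorem 1. ∎

### 5.3 A Reversible Example

No reversible CA is positively expansive (see Gajardo et al., 2016), but class X does contain reversible rules. Consider the second-order rule 150,
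$$s_i(t+1)=s_{i-1}(t)+s_i(t)+s_{i+1}(t)+s_i(t-1)\pmod2,$$
as a CA with four symbols. Two adjacent columns determine a two-sided orbit, so it is expansive.

Write the rows of a nonzero finite difference as Laurent polynomials $\beta_t(u)$ over $\mathbb F_2$. If $\deg\beta_t\ge\deg\beta_{t-1}$ at some time, the degree increases at every later step.

Otherwise the degree decreases at every step. Then the exponents of $\gamma_t=u^t\beta_t$ stay bounded, so $\gamma_t$ is a periodic solution of the invertible recurrence $\gamma_{t+1}=(u^2+u+1)\gamma_t+u^2\gamma_{t-1}$. Some root of unity $\zeta\in\overline{\mathbb F}_2$ would satisfy $\zeta^2+(u^2+u+1)\zeta+u^2=0$. The coefficient of $u$ shows that this is impossible.

Every finite difference therefore spreads without bound to the right, and by symmetry to the left. Since it cannot jump over a site, the rule is pre-expansive.

## 6. Additive Rules, Statistical Complexity and the Symmetry Transition

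### 6.1 Classification of Additive Rules

**Theorem 2.** *Let $\Phi[\sigma]_i=a+\sum_n a_n\sigma_{i-n}\pmod q$ on $\mathbb Z^d$, for any $q\ge2$. Then $p_c>0$ if and only if at least two coefficients $a_n$ are nonzero modulo some prime divisor of $q$. Otherwise $\rho(t)\le C(1+t)^C(1-p)^t$.*

*Proof.* The difference $\delta=\sigma^1-\sigma^2$ is set to zero at marked points and then evolves by the linear part of $\Phi$. If such a prime exists, the reduction of $\delta$ modulo that prime is the difference process of a rule in class P, and Theorem 1 applies.

Otherwise, let $\pi^e$ be a maximal prime power dividing $q$. All coefficients except possibly one, $a_{n_0}$, are divisible by $\pi$. Expand $\delta_0(t)$ as a sum over unmarked backward paths of length $t$, weighted by products of coefficients. A path with $e$ or more steps different from $n_0$ contributes zero modulo $\pi^e$. There are at most $(1+t|\mathcal N|)^e$ other paths, and each is unmarked with probability $(1-p)^t$. Summing over the prime divisors of $q$ finishes the proof. ∎

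### 6.2 Statistical Complexity of the Difference Automaton

For a block of $n_o$ sites of the DA, the LMC complexity is $H\cdot D$ (López-Ruiz et al., 1995). Here $H$ is the normalized entropy of the block distribution, and $D$ is its squared Euclidean distance from the uniform distribution on the $2^{n_o}$ words.

**Corollary 1.** *Consider a binary additive rule with at least two nonzero coefficients, of any range and in any dimension. The block distributions of the DA converge as $t\to\infty$. For $p>0$, the limiting complexity is positive exactly when the replicas fail to synchronize. As $p\to0$, the limiting density tends to $1/2$ and the limiting complexity tends to $0$.*

*Proof.* We use parity duality (Griffeath, 1979). For a finite nonempty set $\xi$, the parity of $\delta(t)$ on $\xi$ equals the parity of $\delta(0)$ on a random set. In law, this set is obtained from $\xi$ by $t$ steps of the reflected linear rule, each followed by independent deletions with probability $p$.

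Since $\delta(0)$ is uniform, $\mathbb E(-1)^{\sum_{i\in\xi}\delta_i(t)}$ is the probability that this dual process is extinct by time $t$. It increases to a limit $e_p(\xi)$, so the block distributions converge. In the limit, Parseval's identity gives
$$D=2^{-n_o}\sum_{\xi\ne\emptyset}e_p(\xi)^2,$$
where $\xi$ ranges over the subsets of the block. Also $\rho(\infty)=(1-e_p(\{0\}))/2$.

For $p>0$ every $e_p(\xi)$ is positive, so $D>0$. Since $\rho(\infty)\le1/2$, we have $H>0$ exactly when $\rho(\infty)>0$. Finally, Theorem 1 gives $e_p(\xi)\to0$ as $p\to0$. ∎

### 6.3 Symmetry Pattern Transition

López-Ruiz and Sánchez (2010) couple a single automaton to its mirror image by copying $s_i$ onto $s_{N-i+1}$ with probability $p$. Let $N\to\infty$ before $t\to\infty$. The two halves then become replicas with $\kappa=1$. The first evolves under $\Phi$ and the second under the mirror rule $\bar\Phi$.

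**Corollary 2.** *A mirror-symmetric rule of class P or X has an asymmetric phase for small $p$ and a symmetric phase for $p$ near $1$. A surjective rule that is not mirror-symmetric has no symmetric phase for any $p<1$.*

*Proof.* When $\Phi=\bar\Phi$, the system is that of Section 2, and Theorem 1 applies. If $\Phi$ is surjective and $\Phi\ne\bar\Phi$, the first replica stays uniform. Let $\alpha>0$ be the probability that $\Phi[\sigma]_0\ne\bar\Phi[\sigma]_0$ for uniform $\sigma$. The triangle inequality gives $\alpha\le\rho(t+1)+|\mathcal N|\rho(t)$. So for $p<1$, the asymmetry $(1-p)\rho(t)$ left after coupling does not tend to zero. ∎

This proves the value $p_c=1$ that those authors found numerically for the symmetry transition of rules 30 and 60. For a symmetric additive rule, the law of the DA depends on neither $\kappa$ nor the constant $a$. Its symmetry and synchronization thresholds therefore coincide, and rules 105 and 150 have exactly the same threshold.

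## 7. Conclusion

Weak stochastic coupling cannot synchronize corner-permutive automata in any dimension, or expansive and pre-expansive automata on the line. In both cases the activity behind any difference is superlinear, so marks launch new fronts much more often than they destroy a given one. For additive rules modulo an integer, the resulting criterion is necessary and sufficient.

We have not shown that synchronization holds for every $p>p_c$, nor located the maximum of the complexity. The nonlinear elementary rules 18, 22, 30 and 110 lie outside our two classes, and the positivity of their two-replica thresholds is not settled here.
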